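\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\run}{\mathsf c}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
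\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Optimal control of Fleming--Viot systems]{Sharp uniform in time convergence for optimally controlled Fleming--Viot systems with hard killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planner steers $N$ Brownian particles in a smooth bounded domain of $\R^d$. A particle that hits the boundary is moved to the position of another one, chosen at random. We prove that the value of this problem converges to the value of Lions' problem of controlling a single diffusion conditioned on survival. The limit problem is not convex, and we assume neither uniqueness of its optimizers nor differentiability of its value. For costs that are Lipschitz in the $1$-Wasserstein distance, the error per unit time is of order $N^{-1/2}$ if $d=1$, $N^{-1/2}\sqrt{\log N}$ if $d=2$, and $N^{-1/d}$ if $d\ge3$. For Lipschitz functions of finitely many moments, which include Lions' costs, it is of order $N^{-1/2}$ in every dimension. The constants do not depend on the horizon, so the optimal long-run average costs converge at the same rates. The rates are optimal in these classes, except possibly for the logarithm.
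\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Fleming--Viot system of Burdzy, Ho{\l}yst and March \cite{BHM} is the standard particle model for a diffusion conditioned not to leave a domain. Its Kolmogorov equation is linear, with a nonlocal boundary condition. Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} recently proved that, for smooth data, the solution converges at rate $1/N$, uniformly in time.

Here we let a planner control the particles. The Kolmogorov equation becomes a Hamilton--Jacobi--Bellman equation, and the candidate limit is the conditional control problem of Lions \cite{Lions,ALL}. The method of \cite{CCJS} uses two derivatives of the limit function with respect to the measure, and these are no longer available. We prove convergence by a different method, with sharp rates and with constants independent of the horizon.

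\subsection{The two control problems}

Let $D\subset\R^d$ be a bounded connected open set with smooth boundary, and let $A\subset\R^d$ be compact and convex. For $N\ge2$ and $\bx\in D^N$, consider the Fleming--Viot system $(X^1,\dots,X^N)$ started from $\bx$. The particles move as independent Brownian motions. At the $n$-th time $\tau_n$ at which a particle reaches $\partial D$, it jumps to the position of a \emph{parent}. Given $\cF_{\tau_n-}$, the parent is uniform among the other $N-1$ particles. Any filtration $(\cF_t)$ for which this description holds may be used. Since $D$ is smooth, $\tau_n\to\infty$ almost surely \cite{BBF,GK}.

A \emph{control} is a progressively measurable process $\alpha$ with values in $A^N$. It acts through Girsanov's change of measure. Under the new measure the resampling rule is unchanged, and between jumps
\[
dX^i_t=\alpha^i_t\,dt+dB^i_t,
\]
where the $B^i$ are independent Brownian motions. Write $m^N_{\bx}=\frac1N\sum_i\delta_{x^i}$ and $m^N_t=\frac1N\sum_i\delta_{X^i_t}$, and set
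\[
J^N(T,\bx,\alpha)=\E\Big[\int_0^T\Big(\frac1N\sum_{i=1}^NL(X^i_t,\alpha^i_t)+F(m^N_t)\Big)dt+G(m^N_T)\Big],\qquad V^N(T,\bx)=\inf_\alpha J^N(T,\bx,\alpha).
\]
Let $H(x,\xi)=\max_{a\in A}\{-a\cdot\xi-L(x,a)\}$. Formally, $V^N$ solves
\[
\begin{cases}
\partial_tV^N-\frac12\sum_i\Delta_{x^i}V^N+\frac1N\sum_iH(x^i,N\nabla_{x^i}V^N)=F(m^N_{\bx}),\qquad V^N(0,\bx)=G(m^N_{\bx}),\\[2pt]
V^N(t,\bx)=\frac1{N-1}\sum_{j\ne i}V^N(t,\bx^{i,j})\quad\text{if }x^i\in\partial D,
\end{cases}
\]
where $\bx^{i,j}$ is $\bx$ with $x^i$ replaced by $x^j$. The equation of \cite{CCJS} is the case $A=\{0\}$, $L=F=0$. We work with the control problem and never use this equation.

A \emph{feedback} is a Borel map $\beta:[0,\infty)\times D\to A$. Given $m\in\cP(D)$, let $dX_t=\beta_t(X_t)dt+dB_t$ with $X_0\sim m$, and let $\tau$ be the exit time from $D$. Put
\[
p_t=\PP(X_t\in\cdot\,,\ \tau>t),\qquad \mu_t=p_t/p_t(D).
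\]
The conditional control problem is
\[
J(T,m,\beta)=\int_0^T\big(\ip{L(\cdot,\beta_t)}{\mu_t}+F(\mu_t)\big)dt+G(\mu_T),\qquad U(T,m)=\inf_\beta J(T,m,\beta).
\]
Lions' original costs correspond to $F=0$ and $G(m)=\ip gm$. Even then the problem is not convex, because of the division by $p_t(D)$.

\subsection{Main results}

We assume that $L:\ov D\times A\to\R$ is continuous, convex in $a$, and Lipschitz in $x$ uniformly in $a$. We assume that $F,G:\cP(D)\to\R$ are Lipschitz for the seminorm $\|\zeta\|_\cK=\sup_{\phi\in\cK}\ip\phi\zeta$, in one of the following two cases.

\smallskip\noindent
\emph{The Wasserstein case.} The set $\cK$ consists of the $1$-Lipschitz functions on $\ov D$ bounded by $1$. Then $\|m-m'\|_\cK$ is equivalent to the $1$-Wasserstein distance $\bd_1(m,m')$. We set
\[
R_N=N^{-1/2}\ \ (d=1),\qquad R_N=N^{-1/2}\sqrt{\log N}\ \ (d=2),\qquad R_N=N^{-1/d}\ \ (d\ge3).
\]

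\noindent
\emph{The moment case.} The set $\cK$ is the symmetric convex hull of the constant $1$ and finitely many Lipschitz functions. We set $R_N=N^{-1/2}$. This case contains Lions' costs with $g$ Lipschitz.

\smallskip
Let $\Lambda=\|L\|_\infty+\Lip_x(L)+\Lip(F)$ and $\Gamma=\Lip(G)$. Let $\rho$ be the principal Dirichlet eigenfunction of $D$, normalized as a probability density.

\begin{thm}\label{thm.main}
There are $C,c>0$, depending only on $D$, $A$ and $\cK$, such that for all $N\ge2$, $T>0$ and $\bx\in D^N$,
\begin{equation}\label{main}
\big|V^N(T,\bx)-U(T,m^N_{\bx})\big|\le CR_N(\Lambda T+\Gamma)+C(\Lambda+\Gamma e^{-cT})\min\Big\{1,\frac{R_N}{\ip\rho{m^N_{\bx}}}\Big\}.
\end{equation}
For every feedback $\beta$, the same bound holds for $|J^N(T,\bx,\alpha)-J(T,m^N_{\bx},\beta)|$ with $\alpha^i_t=\beta_t(X^i_t)$.
\end{thm}

\begin{rmk}
The conditional problem has an optimal feedback (Lemma \ref{lem.exist}). By the theorem, letting each particle follow this feedback is optimal for the planner up to twice the error in \eqref{main}. The last term of \eqref{main} is of order $R_N$ unless almost all the particles start near $\partial D$. If there is only a terminal cost, then $\Lambda=0$ and the bound is uniform in $T$.
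\end{rmk}

It is left open in \cite{ALL} whether optimal flows become stationary over long horizons. The following consequence of Theorem \ref{thm.main} does not depend on the answer.

\begin{cor}\label{cor.erg}
There is a number $\ov\lambda$ such that $\sup_{T,m}|U(T,m)-\ov\lambda T|<\infty$ and, for every $N\ge2$,
\[
\limsup_{T\to\infty}\ \sup_{\bx\in D^N}\Big|\frac{V^N(T,\bx)}T-\ov\lambda\Big|\le C\Lambda R_N .
\]
\end{cor}

The next result shows that $R_N$ cannot be improved in the moment case, nor in the Wasserstein case when $d\neq2$. When $d=2$, at most the factor $\sqrt{\log N}$ could be removed.

\begin{prop}\label{prop.sharp}
\begin{enumerate}
\item[(a)] If $0\in A$, $L=G=0$ and $F=\bd_1(\cdot,\rho\,dx)$, then $\ov\lambda=0$ and $V^N(T,\bx)\ge cTN^{-1/d}$.
\item[(b)] Let $A=\{0\}$, $L=F=0$ and $\bx=(x_0,\dots,x_0)$. There is $\psi\in C_c^\infty(D)$ such that, for $G(m)=|\ip\psi m|$, we have $\liminf_N\sqrt N\,\big(V^N(1,\bx)-U(1,\delta_{x_0})\big)>0$.
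\end{enumerate}
\end{prop}

\begin{rmk}
For linear $F$ and $G$, the upper bound on $V^N-U$ holds with the rate $1/N$ of \cite{CCJS}; see Remark \ref{rmk.bias}. We do not know whether smoothness of the costs also improves the lower bound. As in the first part of \cite{ALL}, the controls are bounded. We do not include the optional penalty on the survival probability considered there.
\end{rmk}

\subsection{Related literature}

When the drift is prescribed, quantitative convergence with hard killing is known on bounded time intervals \cite{Vil,CDGR} and uniformly in time \cite{DV,CHV,CCJS}. McKean--Vlasov drifts are treated in \cite{TN}. Some regularity of $D$ is needed, since jumps can accumulate in irregular domains \cite{LL}.

Conditional control was introduced in \cite{Lions} and developed in \cite{ALL}. Carmona and Lacker \cite{CL} and Jettkant \cite{Jet} proved that open-loop and feedback controls give the same value. Jettkant also rewrote the problem as the control of a McKean--Vlasov process of Fleming--Viot type. The closest convergence results are those of Carmona and Daudin \cite{CD}, for the version with soft killing, and of Cardaliaguet, Jackson and Souganidis \cite{CJS}, where absorbed particles are removed and there is no conditioning. To our knowledge, convergence of the controlled Fleming--Viot system with hard killing had not been proved, even without a rate.

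For mean field control without killing, on a bounded time interval, rates were obtained in \cite{CDJS,DDJ}. Munoz \cite{Mun} recently reached the empirical rate for Wasserstein-Lipschitz costs. As he does, we compare each realization of the particle system with an admissible flow. His flow is built by repeated optimal transport couplings, and ours by convex duality.

\subsection{Proof strategy}

The main task is the lower bound on $V^N$: we must show that the planner gains little by coordinating the particles and reacting to the noise.

We first multiply the empirical measure by $1-1/N$ at each jump, as in \cite{Vil,CDGR}. The weighted measure solves the \emph{linear} controlled Fokker--Planck equation with Dirichlet conditions, up to a random defect $Z$. For every control, $Z$ has Gaussian tails on the scale $N^{-1/2}$ against each bounded test function.

We then remove the defect, for each realization separately, by a Frank--Wolfe iteration \cite{FW}. At each step we linearize the cost and replace a small fraction of the current flow by an exact solution that minimizes the linearized cost. The total increase of the cost is at most the supremum of $Z$ over a deterministic family of functions. This family comes from Hamilton--Jacobi--Bellman equations on $D$. In the Wasserstein case it is controlled in $W^{1,2d}(D)$, where the boundary layer at the terminal time is integrable. In the moment case it is parametrized by finitely many functions of time, and chaining gives a dimension-free bound.

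To handle long horizons we work on intervals of unit length, with $U$ as terminal cost. We therefore need to know that the supergradients of $U(k,\cdot)$ form a small set, uniformly in $k$. They are uniformly Lipschitz because conditioned diffusions forget their initial law. Their covering numbers are bounded by a smoothing argument borrowed from the theory of attractors \cite{EMZ}. A single barrier function keeps the particles from gathering at the boundary.

\subsection{Outline of the paper}

Section \ref{sec.prelim} contains preliminaries. Section \ref{sec.part} treats the particle system and Section \ref{sec.U} the function $U$. The main results are proved in Section \ref{sec.conv}. The appendices contain the proofs of three technical lemmas.

\section{Preliminaries and notation}\label{sec.prelim}

The constants $C,c$, and those implicit in $\lesssim$, depend only on $D$, $A$ and $\cK$. Constants written $C'$ may depend on other data, and will disappear in a limit. We write $\|\phi\|_{\Lip}=\|\phi\|_\infty+\Lip(\phi)$. The covering number $\cN(S,\eps)$ is the least number of sets of diameter at most $\eps$, in the supremum norm, needed to cover $S$. We fix
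\[
q=2d,\qquad \cW=W^{1,q}(D)\subset C(\ov D),\qquad \sigma=\frac1{2q},\qquad \gamma=\frac2{1+2\sigma}\in(1,2).
\]

\subsection{The heat semigroup and a barrier}

Let $P_t$ be the semigroup of $\frac12\Delta$ with Dirichlet conditions. For $0<t\le2$ we have the classical estimates
\begin{equation}\label{heat1}
\begin{gathered}
\|P_t\phi\|_\infty+t^{1/2}\|\nabla P_t\phi\|_\infty+t^{3/2}\|\partial_t\nabla P_t\phi\|_\infty\lesssim\|\phi\|_\infty,\\
t^{1/2}\|\nabla P_t\phi\|_q+t^{3/4}\|\nabla P_t\phi\|_\infty\lesssim\|\phi\|_q .
\end{gathered}
\end{equation}
For $\phi\in\cW$, not necessarily zero on $\partial D$, we also have
\begin{equation}\label{heat2}
t^{1/2}\|P_t\phi\|_{W^{2,q}}+\|\nabla P_t\phi\|_q+t\|\partial_t\nabla P_t\phi\|_q\lesssim t^{\sigma-1/2}\|\phi\|_\cW .
\end{equation}
Indeed, by analytic semigroup theory the left side is $\lesssim t^{-1/2}\|\phi\|_q$, and it is $\lesssim\|\phi\|_\cW$ when $\phi\in W^{1,q}_0$. A cutoff at distance $\sqrt t$ from $\partial D$ gives $\phi=\phi'+\phi''$ with $\phi'\in W_0^{1,q}$ and $t^{1/2}\|\phi'\|_\cW+\|\phi''\|_q\lesssim t^\sigma\|\phi\|_\cW$. This proves \eqref{heat2}.

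Let $\chi=\rho+b\rho^2$. On $\partial D$ we have $\frac12\Delta\chi+a\cdot\nabla\chi=b|\nabla\rho|^2+a\cdot\nabla\rho$. By Hopf's lemma this is positive for all $a\in A$ once $b$ is large. Since $\chi$ is bounded below on compact subsets of $D$, we obtain
\begin{equation}\label{barrier}
\rho\le\chi\lesssim\rho,\qquad \tfrac12\Delta\chi+a\cdot\nabla\chi\ge c-C\chi\quad\text{on }\ov D\times A .
\end{equation}

\subsection{Flows and their defects}

A \emph{flow} started from $m\in\cP(D)$ is a measurable family $\pi=(\pi_t)$ of sub-probability measures on $D\times A$, with generic point $(x,a)$. Functions of $x$ alone, and the functionals $F,G,U$, act on the $x$-marginal. We write $|\pi_t|$ for the mass and $\ov\pi_t=\pi_t/|\pi_t|$. The \emph{defect} of $\pi$ at time $t$ is the signed measure on $D$ given by
\begin{equation}\label{defect}
Z_t(\phi)=\ip\phi{\pi_t}-\ip{P_t\phi}m-\int_0^t\ip{a\cdot\nabla P_{t-s}\phi}{\pi_s}\,ds .
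\end{equation}
By \eqref{heat1}, $\|Z_t\|_\TV\lesssim1$ for $t\le2$. The flow is \emph{exact} if $Z\equiv0$. Exact flows form a convex set. By It\^o's formula, each feedback gives an exact flow $\pi^\beta_t=p_t(dx)\delta_{\beta_t(x)}(da)$.

Suppose that $g$ is bounded, that $\int_0^h\|r_t\|_\infty dt<\infty$, and that
\begin{equation}\label{mild}
u_t=P_{h-t}g+\int_t^hP_{s-t}r_s\,ds .
\end{equation}
Then Fubini's theorem gives, for every flow,
\begin{equation}\label{dual}
\ip g{\pi_h}+\int_0^h\ip{r_t-a\cdot\nabla u_t}{\pi_t}\,dt=\ip{u_0}m+Z_h(g)+\int_0^hZ_t(r_t)\,dt .
\end{equation}

Given a feedback $\beta$, let $Q_{s,t}\phi(x)=\E[\phi(X_t)1_{\tau>t}\mid X_s=x]$, where $\tau$ is the first exit after time $s$. By \eqref{heat1} and Picard iteration, \eqref{mild} has a solution with $r_t=\beta_t\cdot\nabla u_t$. Applying \eqref{dual} to flows of $\beta$ started from points shows that $u_t=Q_{t,h}g$. The iteration also gives
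\begin{equation}\label{gradQ}
\|\nabla Q_{s,t}\phi\|_\infty\lesssim(t-s)^{-1/2}\|\phi\|_\infty,\qquad 0<t-s\le2 .
\end{equation}
If the conditional mean of $a$ given $x$ under $\pi_t$ is $\beta_t(x)$, then \eqref{dual} becomes
\begin{equation}\label{dualQ}
\ip\phi{\pi_h}-\ip\phi{p_h}=Z_h(\phi)+\int_0^hZ_t(\beta_t\cdot\nabla Q_{t,h}\phi)\,dt .
\end{equation}
In particular, every exact flow has the same $x$-marginals as the flow of some feedback.

\subsection{The conditioned diffusion}

By \eqref{barrier}, for every feedback,
\[
\ip\chi{p_t}\ge e^{-Ct}\ip\chi m+c\int_0^te^{-C(t-s)}p_s(D)\,ds .
\]
Since $p_s(D)$ is nonincreasing, there is $c_*>0$ such that
\begin{equation}\label{lower}
\ip\rho{p_t}\gtrsim e^{-Ct}\ip\rho m\quad(t\ge0),\qquad\qquad \ip\rho{\mu_t}\ge c_*\quad(t\ge1).
\end{equation}
The next lemma is proved in Appendix \ref{app.forget}.

\begin{lem}\label{lem.forget}
There is $c_1>0$ such that, for every feedback, all $s\le t$ and all Borel $\psi$ with $|\psi|\le1$,
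\begin{equation}\label{forget}
Q_{s,t}1\gtrsim\rho\,\|Q_{s,t}1\|_\infty,\qquad \osc_D\frac{Q_{s,t}\psi}{Q_{s,t}1}\lesssim e^{-c_1(t-s)} .
\end{equation}
If in addition $t>0$ and $\ip\psi{\mu_t}=0$, where $\mu$ starts from $m$, then
\begin{equation}\label{forget2}
\frac{\|\nabla Q_{0,t}\psi\|_\infty}{p_t(D)}\lesssim\frac{(t\wedge1)^{-1/2}e^{-c_1t}}{\ip\rho m}.
\end{equation}
\end{lem}

We set $\Lambda_t=\Lambda+\Gamma e^{-c_1t}$. By \eqref{forget}, two conditioned flows with the same feedback are within $Ce^{-c_1t}$ of each other in total variation at time $t$. Hence
\begin{equation}\label{oscU}
\osc_{\cP(D)}U(t,\cdot)\lesssim\Lambda_t .
\end{equation}

\subsection{The costs}\label{sec.costs}

Write $\run(\pi_t)=\ip L{\ov\pi_t}+F(\ov\pi_t)$ for the running cost.

\begin{lem}\label{lem.exist}
The value $U(T,m)$ is the minimum of $\int_0^T\run(\pi_t)dt+G(\ov\pi_T)$ over exact flows started from $m$. It is attained by a feedback.
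\end{lem}

\begin{proof}
Given an exact flow, let $\beta_t(x)$ be the conditional mean of $a$ given $x$. By \eqref{dualQ} and Jensen's inequality, $\pi^\beta$ has the same $x$-marginals and no larger cost. So it suffices to find a minimizing exact flow.

Take a minimizing sequence $\pi^n$ such that $\pi^n_t\,dt$ converges weakly on $[0,T]\times\ov D\times A$. For $\phi\in C(\ov D)$, the relation $Z_t(\phi)=0$ and \eqref{heat1} show that $\ip\phi{\pi^n_t}$ converges for every $t$. The limit is given by the same formula, so for $t>0$ it is the integral of $\phi$ against a density on $D$. Thus the limit flow is exact. The masses are bounded below by \eqref{lower}, so the costs converge.
\end{proof}

It suffices to prove Theorem \ref{thm.main} for smooth costs. To see this, let $\psi_1,\dots,\psi_n$ be a $\delta$-net of $\cK$ in the supremum norm, and put
\[
\widehat F(z)=\inf_{m'}\Big\{F(m')+\Lip(F)\max_j|z_j-\ip{\psi_j}{m'}|\Big\},\qquad z\in\R^n .
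\]
Then $\widehat F((\ip{\psi_j}m)_j)$ is within $2\delta\,\Lip(F)$ of $F(m)$. We mollify $\widehat F$ and treat $G$ in the same way. This changes the costs by an arbitrarily small uniform error and does not increase $\Lambda$ or $\Gamma$.

We therefore assume that $F$ and $G$ are $C^2$ functions of finitely many moments, with bounded second derivatives. Their first derivatives, such as $F'(m)=\sum_j\partial_j\widehat F\,\psi_j$, satisfy $F'(m)\in\Lambda\cK$ and $G'(m)\in\Gamma\cK$. Set
\[
F^\pi_t=F'(\ov\pi_t)-\ip{L+F'(\ov\pi_t)}{\ov\pi_t},\qquad G^\pi_t=G'(\ov\pi_t)-\ip{G'(\ov\pi_t)}{\ov\pi_t}.
\]
Since $1\in\cK$, there is a constant $C_0$ such that $F^\pi_t\in C_0\Lambda\cK$ and $G^\pi_t\in C_0\Gamma\cK$. For masses bounded below, Taylor's formula gives
\begin{equation}\label{taylor}
\Big|\run(\pi'_t)-\run(\pi_t)-\frac{\ip{L+F^\pi_t}{\pi'_t}}{|\pi_t|}\Big|\le C'\|\pi'_t-\pi_t\|_\TV^2,\qquad \ip{L+F^\pi_t}{\pi_t}=0 .
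\end{equation}
The same holds for $G(\ov\pi_t)$, with $G^\pi_t$ in place of $L+F^\pi_t$.

\section{The particle system}\label{sec.part}

Fix a control $\alpha$ and write $m=m^N_{\bx}$. Let $w_t=(1-1/N)^n$ for $\tau_n\le t<\tau_{n+1}$, with $\tau_0=0$, and define the random flow
\[
\pi^N_t=\frac{w_t}N\sum_{i=1}^N\delta_{(X^i_t,\alpha^i_t)} .
\]
The normalized flow $\ov\pi^N_t$ has $x$-marginal $m^N_t$, and $\run(\pi^N_t)$ is the running cost of the particles. We denote the defect of $\pi^N$ by $Z^N$. All our estimates on the particles also hold, with the same proofs, conditionally on $\cF_s$ for the system restarted at a deterministic time $s$ with the weight reset to $1$.

\subsection{The defect}

For $v\in C^{1,2}([0,t]\times\ov D)$ vanishing on $\partial D$, put
\[
M(v)=\ip{v_t}{\pi^N_t}-\ip{v_0}m-\int_0^t\ip{\partial_sv+\tfrac12\Delta v+a\cdot\nabla v}{\pi^N_s}\,ds,\qquad I(v)=\int_0^t\ip{|\nabla v|^2}{\pi^N_s}\,ds .
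\]
Since $w_{\tau_n-}=\frac N{N-1}w_{\tau_n}$, It\^o's formula gives
\begin{equation}\label{ito}
M(v)=\frac1N\sum_i\int_0^tw_s\nabla v_s(X^i_s)\cdot dB^i_s+\sum_{\tau_n\le t}\frac{w_{\tau_n}}N\,\xi_n .
\end{equation}
Here $\xi_n$ is the value of $v_{\tau_n}$ at the parent, minus its average over the $N-1$ surviving particles. Given $\cF_{\tau_n-}$, it is centered and lies in an interval of length $2\|v\|_\infty$.

The Brownian term has quadratic variation at most $I(v)/N$. For the jumps we have the deterministic bound $\sum_nw_{\tau_n}^2\le N$. It follows that $\E M(v)^2\le(\E I(v)+\|v\|_\infty^2)/N$. By Hoeffding's lemma and the usual exponential supermartingale, we also have
\begin{equation}\label{expo}
\E\exp\Big(zM(v)-\frac{z^2}{2N}\big(I(v)+\|v\|_\infty^2\big)\Big)\le1,\qquad z\in\R .
\end{equation}

\begin{lem}\label{lem.subg}
For $t\le2$, $z\in\R$ and bounded Borel $\phi$,
\[
\E\exp\big(zZ^N_t(\phi)\big)\le\exp\big(Cz^2\|\phi\|_\infty^2/N\big).
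\]
\end{lem}

\begin{proof}
We may assume that $|\phi|\le1$. By approximation in $L^1$ of the finite measure $\E|Z^N_t|$ and Fatou's lemma, we may also assume that $\phi\in C_c^\infty(D)$. For $|z|>N/4$ the claim follows from $\|Z^N_t\|_\TV\lesssim1$.

Let $|z|\le N/4$ and $v_s=P_{t-s}\phi$, so that $M(v)=Z^N_t(\phi)$. Since $(\partial_s+\frac12\Delta)v^2=|\nabla v|^2$, the definition of $M$ and \eqref{heat1} give the pathwise bound $M(v^2)\le C-I(v)$. The function $\tilde v=v-\frac{2z}Nv^2$ satisfies $|\tilde v|\le2$ and $|\nabla\tilde v|\le2|\nabla v|$. Hence
\[
zM(\tilde v)-\frac{z^2}{2N}\big(I(\tilde v)+\|\tilde v\|_\infty^2\big)\ge zZ^N_t(\phi)+\frac{2z^2}N\big(I(v)-C\big)-\frac{2z^2}N\big(I(v)+1\big).
\]
The terms in $I(v)$ cancel, and we conclude by applying \eqref{expo} to $\tilde v$.
\end{proof}

The following lemma, proved in Appendix \ref{app.fourier}, turns such bounds into bounds on norms.

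\begin{lem}\label{lem.fourier}
Let $\zeta$ be a random signed measure on $D$. Suppose that $\|\zeta\|_\TV\le B$ and that $\E\ip\phi\zeta^2\le B^2/N$ for every deterministic Borel $\phi$ with $|\phi|\le1$. Then $\E\|\zeta\|_\cK\lesssim BR_N$. In the Wasserstein case we even have $\E\|\zeta\|_{\cW^*}\lesssim BR_N$.
\end{lem}

\subsection{Mass near the boundary}

\begin{lem}\label{lem.boundary}
After decreasing $c_*$ if necessary, we have
\begin{equation}\label{interior}
\PP\big(\ip\rho{m^N_t}<c_*\big)\lesssim1/N,\qquad t\ge1 .
\end{equation}
Moreover, there is $c_2>0$ such that, with $\kappa=c_2\ip\rho m$ and for $h\le2$, every exact flow started from $m$ satisfies $|\pi_h|\ge\kappa$, and $\PP(w_h<\kappa)\lesssim N^{-1/2}/\kappa$.
\end{lem}

\begin{proof}
Jumps can only increase $\ip\chi{m^N_t}$. So \eqref{barrier} gives
\[
\ip\chi{m^N_t}\ge c\int_0^1e^{-Cs}ds+\frac1N\sum_i\int_{t-1}^te^{-C(t-s)}\nabla\chi(X^i_s)\cdot dB^i_s ,
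\]
and \eqref{interior} follows from Chebyshev's inequality.

The bound on exact flows comes from \eqref{lower}. Finally, \eqref{barrier} with $v_s=e^{-C(h-s)}\chi$ gives
\[
\|\chi\|_\infty w_h\ge\ip\chi{\pi^N_h}\ge e^{-2C}\ip\rho m+M(v).
\]
Since $\E|M(v)|\lesssim N^{-1/2}$, Markov's inequality concludes the proof when $c_2$ is small.
\end{proof}

\section{The function $U$ and its supergradients}\label{sec.U}

\subsection{The linearized problem}

Let $0<h\le2$. A \emph{test} on $[0,h]$ is a triple $(\theta,f,g)$, where $\theta:[0,h]\to[0,1]$ is nondecreasing, $f:[0,h]\to C_0\Lambda\cK$ is measurable, and $g$ is Lipschitz. It defines the linear cost
\[
\ell(\pi)=\int_0^h\ip{\theta_tL+f_t}{\pi_t}\,dt+\ip g{\pi_h}.
\]
The corresponding Hamilton--Jacobi--Bellman equation is \eqref{mild} with
\begin{equation}\label{hjb}
r_t=f_t+\min_{a\in A}\{a\cdot\nabla u_t+\theta_tL(\cdot,a)\}.
\end{equation}

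\begin{lem}\label{lem.hjb}
Let $S=\Lambda+\|g\|_\Lip$. The system \eqref{mild}, \eqref{hjb} has a unique solution satisfying
\begin{equation}\label{hjbbounds}
\|\nabla u_t\|_\infty+\|r_t\|_\infty\lesssim S(h-t)^{-1/2},\qquad \|r_t\|_\cW\lesssim S(h-t)^{\sigma-1}.
\end{equation}
Every flow started from $m$ satisfies
\begin{equation}\label{verif}
\ell(\pi)\ge\ip{u_0}m+Z_h(g)+\int_0^hZ_t(r_t)\,dt .
\end{equation}
Equality holds if and only if $a$ attains the minimum in \eqref{hjb} for $\pi_t\,dt$-almost every $(t,x,a)$. In particular, the minimum of $\ell$ over exact flows is $\ip{u_0}m$.
\end{lem}

\begin{proof}
Define $\mathcal Tr$ by inserting \eqref{mild} into the right side of \eqref{hjb}. The minimum in \eqref{hjb} is a Lipschitz function of $(x,\nabla u_t)$. So \eqref{heat1} and \eqref{heat2} give
\begin{align*}
\|(\mathcal Tr-\mathcal Tr')_t\|_\infty&\lesssim\int_t^h(s-t)^{-1/2}\|r_s-r'_s\|_\infty\,ds,\qquad \|(\mathcal T0)_t\|_\infty\lesssim S(h-t)^{-1/2},\\
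\|(\mathcal Tr)_t\|_\cW&\lesssim S(h-t)^{\sigma-1}+\int_t^h(s-t)^{\sigma-1}\|r_s\|_\cW\,ds .
\end{align*}
The first line shows that $\mathcal T$ is a contraction for the norm $\sup_te^{-K(h-t)}(h-t)^{1/2}\|r_t\|_\infty$ when $K$ is large. The second line and the singular Gronwall lemma bound the iterates $(\mathcal T^n0)_t$ in $\cW$ by $CS(h-t)^{\sigma-1}$. This bound passes to the limit, which proves \eqref{hjbbounds}.

By \eqref{dual}, the difference between the two sides of \eqref{verif} is
\[
\int_0^h\ip{a\cdot\nabla u_t+\theta_tL+f_t-r_t}{\pi_t}\,dt,
\]
and the integrand is nonnegative. It vanishes for a feedback that measurably selects a minimizer in \eqref{hjb}.
\end{proof}

In the moment case, the solutions form a small set. This is proved in Appendix \ref{app.cover}.

\begin{lem}\label{lem.cover}
Consider the moment case. Let $S\ge\Lambda$ and let $\cG$ be a set of functions with $\|g\|_\Lip\lesssim S$. Let $\mathcal U_t$ be the set of all gradients $\nabla u_t$ arising from tests with $g\in\cG$. Then, for $t<h$ and $0<\eps\le1$,
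\[
\log\cN\big(\mathcal U_t,\,CS\eps(h-t)^{-1/2}\big)\le\log\cN(\cG,S\eps)+C\eps^{-\gamma}.
\]
\end{lem}

\subsection{Supergradients}

Let $\cP_0=\cP(D)$, and let $\cP_k=\{m\in\cP(D):\ip\rho m\ge c_*\}$ for integers $k\ge1$.

\begin{prop}\label{prop.super}
For each integer $k\ge0$ there is a set $\cG_k$ of functions on $\ov D$ with the following properties. The implicit constants in \textup{(a)} and \textup{(c)} do not depend on $k$.
\begin{enumerate}
\item[(a)] We have $\|g\|_\Lip\lesssim\Lambda_k$ for all $g\in\cG_k$.
\item[(b)] There is $C'$ such that, for each $m\in\cP_k$, some $g\in\cG_k$ satisfies $\ip gm=0$ and
\[
U(k,m')\le U(k,m)+\ip g{m'}+C'\|m'-m\|_\TV^2\qquad\text{for all }m'\in\cP_k .
\]
\item[(c)] In the moment case, $\log\cN(\cG_k,\Lambda_k\eps)\lesssim\eps^{-\gamma}$ for $0<\eps\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=0$, take $\cG_0=C_0\Gamma\cK$. For $k\ge1$, let $\cG_k$ be the set of functions
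\begin{equation}\label{defg}
g=\int_0^k\frac{Q_{0,t}\big(L(\cdot,\beta_t)+F^\pi_t\big)}{p_t(D)}\,dt+\frac{Q_{0,k}G^\pi_k}{p_k(D)},
\end{equation}
where $m\in\cP_k$, the feedback $\beta$ is optimal for $U(k,m)$, and $\pi=\pi^\beta$ starts from $m$.

\smallskip\noindent
\emph{Step 1: Proof of \textup{(a)} and \textup{(b)}.} The functions to which $Q_{0,t}$ is applied in \eqref{defg} have mean zero under $\mu_t$. Hence $\ip gm=0$, and \eqref{forget2} gives $\|\nabla g\|_\infty\lesssim\Lambda_k$. Since $g$ vanishes on $\partial D$, this proves (a).

For (b), use $U(k,m')\le J(k,m',\beta)$. The flow of $\beta$ is linear in its initial measure and contracts total variation. Its masses are bounded below on $[0,k]$ by \eqref{lower}. So (b) follows from \eqref{taylor}.

\smallskip\noindent
\emph{Step 2: A recursion.} Let $g$ be as in \eqref{defg}. The shifted feedback $\beta_{1+\cdot}$ is optimal for $U(k-1,\mu_1)$, and $\mu_1\in\cP_{k-1}$ by \eqref{lower}. Let $g^+\in\cG_{k-1}$ be the corresponding function, with $g^+=G^\pi_1$ if $k=1$. On $[0,1]$, consider the test $(\theta,f,g^+)$ with
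\[
\theta_t=p_1(D)/p_t(D),\qquad f_t=\theta_tF^\pi_t .
\]
Let $\ell$ be its linear cost and $u$ the solution given by Lemma \ref{lem.hjb}. We claim that
\begin{equation}\label{recursion}
g=u_0/p_1(D).
\end{equation}

Take any feedback on $[0,1]$, continue it by $\beta$, and call $\pi'$ its flow from $m$. The flow $(1-\eps)\pi+\eps\pi'$ is exact. By \eqref{taylor} and the semigroup property, the derivative of its cost at $\eps=0$ is $\ell(\pi')/p_1(D)$. Optimality gives $\ell(\pi')\ge0=\ell(\pi)$. So $\pi$ minimizes $\ell$, and equality holds for $\pi$ in \eqref{verif}.

Since $p_t$ has a positive density, $\beta_t(x)$ attains the minimum in \eqref{hjb} for almost every $(t,x)$. Hence equality also holds in \eqref{verif} for the flow of $\beta$ started from any point $x$. The linear cost of that flow is $p_1(D)g(x)$, which proves \eqref{recursion}.

\smallskip\noindent
\emph{Step 3: Proof of \textup{(c)}.} Let $E_k(\eps)=\log\cN(\cG_k,\Lambda_k\eps)$. In \eqref{recursion}, the scalar $1/p_1(D)$ lies in a fixed bounded interval, and $u_0$ vanishes on $\partial D$. Apply Lemma \ref{lem.cover} with $h=1$, $t=0$ and $S=\Lambda_{k-1}$, and discretize the scalar with step $\eps$. We find that $\cG_k$ is covered by $\exp(E_{k-1}(\eps)+C\eps^{-\gamma})$ sets of diameter $C\Lambda_{k-1}\eps$ \emph{in the Lipschitz norm}.

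We have $\Lambda_{k-1}\le e^{c_1}\Lambda_k$. By the Arzel\`a--Ascoli theorem and scaling, each of these sets is covered by a fixed number of sets of diameter $\Lambda_k\eps/2$ in the supremum norm. Therefore
\[
E_k(\eps/2)\le E_{k-1}(\eps)+C\eps^{-\gamma},\qquad 0<\eps\le1 .
\]
By (a), $E_k(\eps)\lesssim1$ for $\eps\ge1/2$. Also $E_0(\eps)\lesssim\eps^{-\gamma}$, since $\cG_0$ is finite-dimensional. Because $2^{-\gamma}<1$, induction on $k$ gives $E_k(\eps)\le C_*\eps^{-\gamma}$ for a large constant $C_*$ independent of $k$.
\end{proof}

\subsection{The defect against all tests}

\begin{prop}\label{prop.noise}
Let $h\le2$ and $k\ge0$. For every control of the particle system, there is a random variable $\Xi$ with $\E\,\Xi\lesssim\Lambda_kR_N$ such that
\[
\Big|Z^N_h(g)+\int_0^hZ^N_t(r_t)\,dt\Big|\le\Xi
\]
simultaneously for all tests on $[0,h]$ with $g\in\cG_k$.
\end{prop}

\begin{proof}
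In the Wasserstein case, \eqref{hjbbounds} and Proposition \ref{prop.super}(a) allow us to take
\[
\Xi=C\Lambda_k\Big(\|Z^N_h\|_{\cW^*}+\int_0^h(h-t)^{\sigma-1}\|Z^N_t\|_{\cW^*}\,dt\Big).
\]
Lemmas \ref{lem.subg} and \ref{lem.fourier} then give the result.

In the moment case, let $\cR_t$ be the set of functions $\phi+\min_a\{a\cdot\xi+\vartheta L(\cdot,a)\}$ with $\phi\in C_0\Lambda\cK$, $\vartheta\in[0,1]$ and $\xi\in\mathcal U_t$. Here $\mathcal U_t$ is defined as in Lemma \ref{lem.cover} with $\cG=\cG_k$. Then $r_t\in\cR_t$, and we take
\[
\Xi=\sup_{g\in\cG_k}|Z^N_h(g)|+\int_0^h\sup_{r\in\cR_t}|Z^N_t(r)|\,dt .
\]
The solution depends continuously on $(\theta,f,g)$ in $L^8\times L^8\times C(\ov D)$, so countably many tests suffice and $\Xi$ is measurable.

The sets $\Lambda_k^{-1}\cG_k$ and $\Lambda_k^{-1}(h-t)^{1/2}\cR_t$ are bounded in the supremum norm. By Proposition \ref{prop.super}(c) and Lemma \ref{lem.cover}, they satisfy $\log\cN(\cdot,\eps)\lesssim\eps^{-\gamma}$. By Lemma \ref{lem.subg}, the process $\sqrt NZ^N_t$ is sub-Gaussian for the supremum norm. Dudley's inequality \cite[Corollary 2.2.8]{VW} and $\gamma<2$ give
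\[
\E\,\Xi\lesssim\Lambda_kN^{-1/2}\Big(1+\int_0^h(h-t)^{-1/2}dt\Big)\int_0^1\eps^{-\gamma/2}d\eps\lesssim\Lambda_kN^{-1/2}.\qedhere
\]
\end{proof}

\section{Convergence}\label{sec.conv}

We write $\omega(m)=\min\{1,R_N/\ip\rho m\}$. Note that $N^{-1/2}\lesssim R_N$ in all cases. By \eqref{interior},
\begin{equation}\label{omega}
\E\,\omega(m^N_t)\lesssim R_N,\qquad t\ge1 .
\end{equation}

\subsection{The lower bound on one time interval}

\begin{prop}\label{prop.step}
Let $0<h\le2$, let $k\ge0$ be an integer, and suppose that $h\ge1$ if $k\ge1$. For every control, with $m=m^N_{\bx}$,
\[
U(h+k,m)\le\E\Big[\int_0^h\run(\pi^N_t)\,dt+U(k,m^N_h)\Big]+C\Lambda_k\,\omega(m).
\]
\end{prop}

\begin{proof}
For a flow $\pi$ on $[0,h]$, put
\[
\cJ(\pi)=\int_0^h\run(\pi_t)\,dt+U(k,\ov\pi_h).
\]
Concatenating feedbacks shows that $U(h+k,m)\le\cJ(\pi)$ for every exact $\pi$ started from $m$. Together with \eqref{oscU}, this gives the crude bound
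\begin{equation}\label{crude}
U(h+k,m)\le\cJ(\pi^N)+C\Lambda_k .
\end{equation}
Let $\kappa=c_2\ip\rho m$, and let $\mathcal E$ be the event that $w_h\ge\kappa$ and $m^N_h\in\cP_k$. By Lemma \ref{lem.boundary}, $\PP(\mathcal E^c)\lesssim R_N/\kappa$. We will prove that
\begin{equation}\label{pathwise}
U(h+k,m)\le\cJ(\pi^N)+\Xi/\kappa\qquad\text{on }\mathcal E,
\end{equation}
with $\Xi$ as in Proposition \ref{prop.noise}. The result follows from \eqref{crude} and \eqref{pathwise} by taking expectations.

Fix a realization in $\mathcal E$. The rest of the argument is deterministic.

\smallskip\noindent
\emph{Step 1: Linearization.} Let $\mathcal C$ be the convex set of flows $s\pi^N+(1-s)\pi'$, with $s\in[0,1]$ and $\pi'$ exact and started from $m$. Every $\pi\in\mathcal C$ has nonincreasing mass, bounded below by $\kappa$. By \eqref{lower} and convexity of $\cP_k$, it also satisfies $\ov\pi_h\in\cP_k$.

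Given $\pi\in\mathcal C$, let $g\in\cG_k$ be provided by Proposition \ref{prop.super}(b) at $\ov\pi_h$. Set
\[
\theta_t=|\pi_h|/|\pi_t|,\qquad f_t=\theta_tF^\pi_t .
\]
Then $(\theta,f,g)$ is a test, and its linear cost satisfies $\ell(\pi)=0$. By \eqref{taylor} and Proposition \ref{prop.super}(b), for all $\pi'\in\mathcal C$ and $\eps\in[0,1]$,
\begin{equation}\label{lin}
\cJ\big((1-\eps)\pi+\eps\pi'\big)\le\cJ(\pi)+\frac\eps{|\pi_h|}\,\ell(\pi')+C'\eps^2 .
\end{equation}
The constant $C'$ does not depend on $\pi$, $\pi'$ or $\eps$. The same two estimates show that $\cJ$ is Lipschitz on $\mathcal C$ for the norm $\sup_t\|\cdot\|_\TV$.

\smallskip\noindent
\emph{Step 2: A descent direction.} Suppose that $\pi=s\pi^N+(1-s)\tilde\pi$ with $\tilde\pi$ exact. The defect of $\pi$ is $sZ^N$. So \eqref{verif} and Proposition \ref{prop.noise} give
\[
0=\ell(\pi)\ge\ip{u_0}m-s\,\Xi .
\]
By Lemma \ref{lem.hjb}, there is an exact flow $\pi'$ with $\ell(\pi')=\ip{u_0}m\le s\,\Xi$. For this flow, \eqref{lin} yields
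\begin{equation}\label{descent}
\cJ\big((1-\eps)\pi+\eps\pi'\big)\le\cJ(\pi)+\eps s\,\Xi/\kappa+C'\eps^2 .
\end{equation}
In the new flow, the coefficient of $\pi^N$ is $(1-\eps)s$.

\smallskip\noindent
\emph{Step 3: Iteration.} Fix $\eps\in(0,1)$, start from $\pi^N$, and apply Step 2 $n$ times. We obtain a flow
\[
\pi^{(n)}=s_n\pi^N+(1-s_n)\tilde\pi^{(n)},\qquad s_n=(1-\eps)^n,
\]
with $\tilde\pi^{(n)}$ exact. Since $\sum_{j\ge0}\eps s_j=1$, summing \eqref{descent} gives
\[
U(h+k,m)\le\cJ(\tilde\pi^{(n)})\le\cJ(\pi^{(n)})+C's_n\le\cJ(\pi^N)+\Xi/\kappa+C'(n\eps^2+s_n).
\]
Take $n=\lceil\eps^{-3/2}\rceil$ and let $\eps\to0$. This proves \eqref{pathwise}.
\end{proof}

\subsection{The lower bound for all horizons}

Given $T>0$, let $n=\max\{1,\lfloor T\rfloor\}$ and set
\begin{equation}\label{grid}
t_0=0,\qquad t_j=T-n+j\quad(1\le j\le n).
\end{equation}
Each interval $[t_j,t_{j+1}]$ has length at most $2$, and length at least $1$ if $n\ge2$. The time remaining after it is the integer $n-1-j$.

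Apply Proposition \ref{prop.step} on each interval, conditionally on $\cF_{t_j}$, and sum over $j$. Using \eqref{omega} for $j\ge1$, we obtain for every control
\begin{equation}\label{lowerbound}
U(T,m^N_{\bx})-J^N(T,\bx,\alpha)\lesssim\sum_{j=0}^{n-1}\Lambda_{n-1-j}\,\E\,\omega(m^N_{t_j})\lesssim\Lambda_T\,\omega(m^N_{\bx})+R_N(\Lambda T+\Gamma).
\end{equation}

\subsection{The upper bound}

The next estimate uses the telescoping argument of Del Moral and Guionnet \cite{DG}. For a fixed drift and one test function, bounds of this type appear in \cite{DV,CHV}.

\begin{prop}\label{prop.upper}
Let $\alpha^i_t=\beta_t(X^i_t)$ for a feedback $\beta$, and let $\mu$ be the conditioned flow of $\beta$ started from $m^N_{\bx}$. For $T>0$ and Borel $\psi$ with $|\psi|\le1$,
\[
\E|\ip\psi{m^N_T-\mu_T}|+\E\|m^N_T-\mu_T\|_\cK\lesssim R_N+e^{-c_1T}\omega(m^N_{\bx}).
\]
\end{prop}

\begin{proof}
Let $\Phi_s(m)$ be the conditioned law at time $T$ of the diffusion started from $m$ at time $s$. On the grid \eqref{grid},
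\[
m^N_T-\mu_T=\sum_{j=0}^{n-1}\zeta_j,\qquad \zeta_j=\Phi_{t_{j+1}}(m^N_{t_{j+1}})-\Phi_{t_j}(m^N_{t_j}).
\]
Fix $j$ and condition on $\cF_{t_j}$. Shift time so that the $j$-th interval is $[0,h]$, and restart $\pi^N$, $p$ and $\mu$ from $m=m^N_{t_j}$. With $k=n-1-j$, define
\[
\eta=\frac{Q_{h,h+k}1}{\|Q_{h,h+k}1\|_\infty},\qquad \phi=\frac{Q_{h,h+k}\big(\psi-\ip\psi{\mu_{h+k}}\big)}{\|Q_{h,h+k}1\|_\infty}.
\]
Then $\ip\psi{\zeta_j}=\ip\phi{\pi^N_h}/\ip\eta{\pi^N_h}$ and $\ip\phi{p_h}=0$. By \eqref{forget}, we have $|\phi|\lesssim e^{-c_1k}\eta$ and $\rho\lesssim\eta\le1$. In particular, $\|\zeta_j\|_\TV\lesssim e^{-c_1k}$.

Let $\xi$ be the $x$-marginal of $\pi^N_h$ minus $p_h$. Then
\begin{equation}\label{ratio}
\ip\psi{\zeta_j}\,\ip\eta{p_h}=\ip\phi\xi-\ip\psi{\zeta_j}\,\ip\eta\xi .
\end{equation}
By \eqref{dualQ}, \eqref{gradQ} and Lemma \ref{lem.subg}, the $L^2$ norm of $\ip\varphi\xi$ is $\lesssim\|\varphi\|_\infty N^{-1/2}$ for every bounded $\varphi$. By \eqref{lower}, $\ip\eta{p_h}\gtrsim\ip\rho m$.

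Thus $\zeta_j$ satisfies the hypotheses of Lemma \ref{lem.fourier} with $B=Ce^{-c_1k}/\ip\rho m$. Combining this with the total variation bound, we get
\[
\E\big[\,|\ip\psi{\zeta_j}|+\|\zeta_j\|_\cK\;\big|\;\cF_{t_j}\big]\lesssim e^{-c_1k}\,\omega(m^N_{t_j}).
\]
Sum over $j$ and use \eqref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Apply Proposition \ref{prop.upper} at each time $t\le T$, with $\psi$ a multiple of $L(\cdot,\beta_t)$, and integrate. This bounds $|J^N(T,\bx,\alpha)-J(T,m^N_{\bx},\beta)|$ by the right side of \eqref{main}. Taking the infimum over $\beta$ bounds $V^N-U$ from above. Taking the infimum over $\alpha$ in \eqref{lowerbound} bounds it from below.
\end{proof}

\begin{rmk}\label{rmk.bias}
In \eqref{ratio}, the term $\ip\phi\xi$ is centered. By the Cauchy--Schwarz inequality, the conditional mean of $\ip\psi{\zeta_j}$ is therefore bounded in absolute value by $Ce^{-c_1k}\min\{1,N^{-1}\ip\rho m^{-2}\}$. For linear $F$ and $G$, summing and using \eqref{interior} gives
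\[
V^N(T,\bx)\le U(T,m^N_{\bx})+\frac CN\Big(\Lambda T+\frac{\Lambda+\Gamma}{\ip\rho{m^N_{\bx}}^2}\Big).
\]
\end{rmk}

\subsection{Ergodic limit and optimality of the rates}

\begin{proof}[Proof of Corollary \ref{cor.erg}]
The terminal cost changes $U$ by at most $\|G\|_\infty$, so we may take $G=0$ to prove the first claim. Dynamic programming and \eqref{oscU} give
\[
|U(T+T',m)-U(T,m)-U(T',m)|\lesssim\Lambda .
\]
A locally bounded function of $T$ with this property differs from a linear function by a bounded amount. By \eqref{oscU}, the slope and the bound do not depend on $m$. The second claim now follows from \eqref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.sharp}]
(a) The zero feedback leaves $\rho\,dx$ invariant, so $U(T,\rho\,dx)=0$ and $\ov\lambda=0$. For small $c$, any $N$ balls of radius $cN^{-1/d}$ carry at most half the mass of $\rho\,dx$. Hence $F(m^N_t)\gtrsim N^{-1/d}$ at all times.

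(b) Choose a nonzero $\psi\in C_c^\infty(D)$ with $P_1\psi(x_0)=0$. Then $U(1,\delta_{x_0})=0$ and $\ip\psi{m^N_1}=Z^N_1(\psi)/w_1$, so $V^N(1,\bx)\ge\E|Z^N_1(\psi)|$. The two terms in \eqref{ito} are orthogonal. Hence
\[
N\,\E Z^N_1(\psi)^2\ge\E\int_0^1w_s\ip{|\nabla P_{1-s}\psi|^2}{\pi^N_s}\,ds\ \longrightarrow\ \int_0^1p_s(D)\ip{|\nabla P_{1-s}\psi|^2}{p_s}\,ds>0 .
\]
The convergence follows from Lemma \ref{lem.subg}, since here $Z^N_s=\pi^N_s-p_s$. The same lemma bounds the fourth moment of $\sqrt NZ^N_1(\psi)$. H\"older's inequality then bounds its first absolute moment from below.
\end{proof}

\appendix

\section{Long time behavior of the conditioned diffusion}\label{app.forget}

We use the two-sided Dirichlet heat kernel estimates of Cho, Kim and Park \cite{CKP} for time-dependent drifts. For a bounded Borel drift in a smooth bounded domain, they show that $Q_{s,t}$ has a positive density $q_{s,t}(x,y)$ for $s<t$, and that
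\begin{equation}\label{kernel}
c\,\rho(x)\rho(y)\le q_{s,s+1}(x,y)\le C\rho(x)\rho(y).
\end{equation}
The constants depend only on the domain and on the bound for the drift.

\begin{proof}[Proof of Lemma \ref{lem.forget}]
Fix $t$ and let $\eta_s=Q_{s,t}1$. If $s\le t-1$, then \eqref{kernel} shows that $\eta_s$ is comparable to $\rho\,\ip\rho{\eta_{s+1}}_{L^2}$. If $s>t-1$, then $\rho\lesssim\eta_s\le1$ by \eqref{lower}. This proves the first bound in \eqref{forget}.

For $s\le t-1$, the ratio $Q_{s,t}\psi/\eta_s$ is obtained from $Q_{s+1,t}\psi/\eta_{s+1}$ by applying the Markov kernel
\[
\frac{q_{s,s+1}(x,y)\,\eta_{s+1}(y)}{\eta_s(x)}\ \gtrsim\ \frac{\rho(y)\eta_{s+1}(y)}{\ip\rho{\eta_{s+1}}_{L^2}} .
\]
The right side is a probability density independent of $x$. So each unit of time contracts the oscillation by a fixed factor, which proves the second bound in \eqref{forget}.

For $t\le1$, \eqref{forget2} follows from \eqref{gradQ} and \eqref{lower}. Let $t>1$. Since $\ip{Q_{1,t}\psi}{p_1}=0$, the oscillation bound gives $|Q_{1,t}\psi|\lesssim e^{-c_1t}\eta_1$. By \eqref{gradQ}, it follows that $\|\nabla Q_{0,t}\psi\|_\infty\lesssim e^{-c_1t}\|\eta_1\|_\infty$. On the other hand,
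\[
p_t(D)=\ip{\eta_1}{p_1}\gtrsim\|\eta_1\|_\infty\ip\rho{p_1}\gtrsim\|\eta_1\|_\infty\ip\rho m .\qedhere
\]
\end{proof}

\section{Dual norms of random measures}\label{app.fourier}

\begin{proof}[Proof of Lemma \ref{lem.fourier}]
The moment case follows by summing over the finitely many generators of $\cK$. In the Wasserstein case $\cK$ is bounded in $\cW$, so it suffices to estimate $\|\zeta\|_{\cW^*}$. We may take $B=1$.

Embed $D$ in a flat torus and extend functions of $\cW$ to $W^{1,q}$ of the torus by a bounded operator. The Fourier coefficients of $\zeta$ satisfy $\E|\widehat\zeta(k)|^2\lesssim1/N$. Let $S_j$ be the Fourier multiplier $\varphi(2^{-j}k)$, where $\varphi$ is smooth and even, equals $1$ on $\{|k|\le1\}$, and vanishes on $\{|k|\ge2\}$. Choose $j_0$ with $2^{j_0}\le N^{1/d}<2^{j_0+1}$.

For $\|\phi\|_{W^{1,q}}\le1$, we have $\|\phi\|_{H^1}\lesssim1$ and $\|(S_{j+1}-S_j)\phi\|_q\lesssim2^{-j}$. Moreover, $S_{j+2}$ acts as the identity on $(S_{j+1}-S_j)\phi$. With $q'$ the conjugate exponent, we obtain
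\[
\|\zeta\|_{\cW^*}\lesssim\Big(\sum_{|k|\le2^{j_0+1}}\frac{|\widehat\zeta(k)|^2}{1+|k|^2}\Big)^{1/2}+\sum_{j\ge j_0}2^{-j}\|S_{j+2}\zeta\|_{q'} .
\]
The first term has expectation $\lesssim N^{-1/2}\big(\sum_{|k|\le2^{j_0+1}}(1+|k|^2)^{-1}\big)^{1/2}\lesssim R_N$.

For the second term, we have $\|S_j\zeta\|_1\lesssim1$ and $\E\|S_j\zeta\|_2^2\lesssim2^{jd}/N$. Interpolation gives $\E\|S_j\zeta\|_{q'}\lesssim(2^{jd}/N)^{1/q}$. Since $q>d$, the series has expectation $\lesssim2^{-j_0}\lesssim R_N$.
\end{proof}

\section{Covering numbers for the linearized problem}\label{app.cover}

\begin{proof}[Proof of Lemma \ref{lem.cover}]
After dividing $L$, $f$ and $g$ by $S$, we may assume that $S=1$. Write $f_t=\sum_jb_j(t)\phi_j$, where $(\phi_j)$ is a fixed basis of the span of $\cK$ and the $b_j$ are measurable with $|b_j|\lesssim1$. Decompose $u=v+y$, where
\[
v_t=\int_t^hP_{s-t}f_s\,ds,\qquad y_t=P_{h-t}g+\int_t^hP_{s-t}\min_a\{a\cdot\nabla u_s+\theta_sL(\cdot,a)\}\,ds .
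\]
We cover the two parts separately.

\smallskip\noindent
\emph{Step 1: The linear part.} Fix $\delta\in(0,\frac12)$ and let $s_i=(i\delta)^2$. In the formula
\[
\nabla v_t=\sum_j\int_0^{h-t}b_j(t+s)\nabla P_s\phi_j\,ds,
\]
discard the interval $[0,s_1)$ and replace $P_s$ by $P_{s_i}$ on $[s_i,s_{i+1})$ for $i\ge1$. By \eqref{heat1}, the error in the supremum norm is
\[
\lesssim\delta+\sum_{1\le i\le2/\delta}s_i^{-3/2}(s_{i+1}-s_i)^2\lesssim\delta\log(1/\delta).
\]
The approximants form a bounded subset of a space of dimension $\lesssim1/\delta$. Since $\gamma>1$, it follows that
\begin{equation}\label{coverv}
\log\cN(\{\nabla v_t\},\eps)\lesssim\eps^{-1}\log^2(2/\eps)\lesssim\eps^{-\gamma}.
\end{equation}

\smallskip\noindent
\emph{Step 2: A partition of the tests.} We divide the tests into cells so that any two tests in the same cell, the second marked by primes, satisfy
\begin{equation}\label{cell}
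\|g-g'\|_\infty\le\eps,\qquad \|\theta-\theta'\|_{L^8(0,h)}\lesssim\eps,\qquad \max_j\sup_s\Big|\int_0^s(b_j-b'_j)\Big|\le\eps^\gamma .
\end{equation}
The first condition requires $\cN(\cG,\eps)$ cells. For the second, we record, to precision $\eps^8$, the times at which $\theta$ crosses the levels $i\eps$. This requires at most $\exp(C\eps^{-1}\log(2/\eps))$ cells. The primitives of the $b_j$ are Lipschitz functions of one variable, so the third condition requires at most $\exp(C\eps^{-\gamma})$ cells. In total there are at most $\cN(\cG,\eps)\exp(C\eps^{-\gamma})$ cells.

\smallskip\noindent
\emph{Step 3: Stability within a cell.} Consider two tests satisfying \eqref{cell}. We have $|\int_t^{t+s}(b_j-b_j')|\lesssim s\wedge\eps^\gamma$. Integrating by parts in time and using \eqref{heat2}, we find
\[
\|\nabla(v_t-v'_t)\|_q\lesssim\big((h-t)\wedge\eps^\gamma\big)(h-t)^{\sigma-1/2}+\int_0^{h-t}(s\wedge\eps^\gamma)\,s^{\sigma-3/2}ds\lesssim\eps^{\gamma(1/2+\sigma)}=\eps .
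\]
Let $e(s)=\|\nabla(u_s-u'_s)\|_q$. By \eqref{heat1},
\[
e(t)\lesssim\eps(h-t)^{-1/2}+\int_t^h(s-t)^{-1/2}\big(e(s)+|\theta_s-\theta'_s|\big)\,ds .
\]
H\"older's inequality and the singular Gronwall lemma give $e(t)\lesssim\eps(h-t)^{-1/2}$.

We now use the $L^q$ to $L^\infty$ bound in \eqref{heat1}, together with the fact that $s^{-3/4}\in L^{8/7}(0,2)$. This yields
\[
\|\nabla(y_t-y'_t)\|_\infty\lesssim\eps(h-t)^{-1/2}+\int_t^h(s-t)^{-3/4}\big(e(s)+|\theta_s-\theta'_s|\big)\,ds\lesssim\eps(h-t)^{-1/2}.
\]
So on each cell, $\nabla y_t$ ranges over a set of diameter $\lesssim\eps(h-t)^{-1/2}$. Together with \eqref{coverv}, this proves the lemma.
\end{proof}

\end{document}
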